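\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqd}{\stackrel{(d)}{=}}

\begin{document}

\title[Limit laws for paths in series-parallel networks]{Limit laws for the source-to-sink paths in growth models for series-parallel networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuba and Panholzer showed that the expected number of source-to-sink paths grows exponentially in Mahmoud's two growth models for series-parallel networks, and left the distribution of this number open. We obtain its limit law for the Bernoulli model, the binary model and all $b$-ary models. In each model there is an exponent $\gamma\in(0,1)$ such that the logarithm of the number of paths, the length of a longest path and the length of a uniformly chosen path, divided by $n^{\gamma}$, converge to constant multiples of one positive random variable. The convergence holds almost surely and with all moments, at a polynomial rate. The exponent and the limit are characterized by a distributional equation. A limit law for the longest increasing subsequence of random recursive separable permutations follows.
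\end{abstract}

\maketitle

\section{Introduction}

A series-parallel network is a directed graph with a source and a sink that is assembled from single edges by joining smaller networks in series or in parallel. Its size is its number of edges. Mahmoud~\cite{Mah13,Mah14} proposed to grow such networks by doubling one uniformly chosen edge at a time. In the Bernoulli model a coin decides whether the doubling is parallel or serial. In the binary model the decision is forced by a bound on the out-degrees.

Kuba and Panholzer~\cite{KP} analysed both models through recursive trees and introduced a $b$-ary version of the second. They found limiting distributions for the degrees of the poles and for the length $L_n$ of the path taken by a random walk from the source to the sink. For their third parameter, the number $P_n$ of source-to-sink paths, they obtained the expectation, which grows exponentially in the size $n$ \cite[Theorems~3.5 and~4.3]{KP}, and noted that the distribution appears much harder to treat. We know of no later work on it.

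The purpose of this paper is to replace those results on the mean by a strong limit law. Let $H_n$ be the length of a longest source-to-sink path and $\Lambda_n$ the length of a path chosen uniformly among all $P_n$ of them. For every Bernoulli model and every $b$-ary model we prove that there are constants $\gamma\in(0,1)$, $\kappa>0$, $\lambda\in(0,1)$ and a random variable (r.v.) $Y>0$ with a density such that
\begin{equation}\label{eq:main}
 \frac{1}{n^{\gamma}}\big(H_n,\ \log P_n,\ \Lambda_n\big)\longrightarrow (Y,\ \kappa Y,\ \lambda Y)
\end{equation}
almost surely and in every $L^k$, with an error $\mathcal{O}(n^{-\delta})$ for some $\delta>0$. Thus $P_n$ grows like a stretched exponential, and its mean is carried by exceptional networks. The models are described in Section~\ref{sec:models}, and the convergence is proved in Section~\ref{sec:limits}. In Sections~\ref{sec:Bernoulli} and~\ref{sec:bary} we characterize $\gamma$ and, up to scale, the law of $Y$. We also give explicit bounds, which show that $\gamma$ is smaller than $1$ and larger than the growth exponent of $L_n$. We do not obtain closed forms for $\gamma$, $\kappa$ and $\lambda$, and we do not treat the non-uniform duplication rules of \cite[Section~5]{KP}.

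The closest related result is due to Adhikari, Borga, Budzinski, Da Silva and S\'enizergues~\cite{ABBDS}. They proved an almost sure scaling limit, with an explicit exponent, for the longest increasing subsequence of a sample from a Brownian separable permuton. This is the longest path in a network whose decomposition tree is a uniform binary tree. They suggest studying the same question for the recursive separable permutations of F\'eray and Rivera-Lopez~\cite{FRL}. The first coordinate of \eqref{eq:main} gives the limit law in that case, see Remark~\ref{rem:perm}. For the hierarchical model of Hambly and Jordan~\cite{HJ}, in which all edges are doubled at once, exponential growth rates of the distance and the resistance between the poles are studied in \cite{CDDS,DHLZ}.

Mathematically, we prove a theorem of Perron--Frobenius type for a non-linear semigroup, which maps random edge weights to the weight of a heaviest path. Several ingredients have known models. The exponent is defined by a Fekete argument, as in \cite{CDDS,DHLZ}. The reduction of general weights to sparse ones follows Martin's treatment of greedy lattice animals~\cite{Mar}, and Lemma~\ref{lem:strict} is a modification argument in the spirit of van den Berg and Kesten~\cite{BK}. The link between monotonicity and non-expansion of positive parts is that of Crandall and Tartar~\cite{CT}, and we combine a weak and a strong norm much as Hairer and Mattingly~\cite{HM} do.

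\section{Series-parallel networks and description via branching processes}\label{sec:models}

In all models the network of size $1$ is a single edge, and each step doubles a uniformly chosen edge $(x,y)$. A parallel doubling adds a second edge from $x$ to $y$. A serial doubling subdivides the edge by a new node.

As in~\cite{AK} we pass to continuous time by doubling each edge at rate $1$. The number $N(t)$ of edges is then a Yule process, and it is independent of the sequence of networks visited. When $N(0)=1$, the r.v.\ $N(t)$ is geometric with mean $e^t$, and $e^{-t}N(t)$ converges almost surely to a standard exponential r.v.\ $\cE$.

We split the edges into \emph{cells}, which evolve independently. A cell of type $i$ is a bundle of $d_i$ parallel edges. After an exponential lifetime of rate $d_i$ it is replaced as described next. In both cases the model itself starts from a cell of type $1$.

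\subsection{Bernoulli model}
A doubling is parallel with probability $p\in(0,1)$ and serial with probability $q:=1-p$. There is a single type $1$, with $d_1=1$. A cell is replaced by two cells, in parallel with probability $p$ and in series with probability $q$. To have a common notation we put $b:=2$ in this model.

\subsection{Binary and $b$-ary model}
Fix $b\ge2$; the binary model is the case $b=2$. The doubling of $(x,y)$ is parallel if $x$ has out-degree less than $b$, and serial otherwise. The edges leaving a node of out-degree $i<b$ are parallel to each other, and they form a cell of type $i$, with $d_i=i$. Each edge leaving a node of out-degree $b$ is a cell of type $0$, with $d_0=1$. The replacements are as follows:
\begin{itemize}
\item a cell of type $i$, with $1\le i\le b-2$, becomes a cell of type $i+1$;
\item a cell of type $b-1$ becomes $b$ parallel cells of type $0$;
\item a cell of type $0$ becomes two cells in series, of types $0$ and $1$.
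\end{itemize}

\subsection{Weighted routes}
From here until the end of Section~\ref{sec:limits}, and in the appendices, we treat all models together. Positive constants $c$, $C$ and $C_k$ may change from line to line. Unless stated otherwise they depend only on the model and, for $C_k$, on $k$.

Under $\PP_i$ the process starts from one cell of type $i$. Then $N(t)$ is a sum of $d_i\le b$ independent geometric r.v.\ with mean $e^t$. Every replacement also carries an independent uniform mark, which is used only in Section~\ref{ssec:uniform}. Let $\cF_t$ describe the history up to time $t$, and let $\cC_t$ be the set of cells alive at time $t$. A \emph{route} is the set of cells used by a source-to-sink path, and $\Pi_t$ is the set of routes at time $t$. Every cell lies on a route.

Call a single cell, or $b$ parallel cells of type $0$, a \emph{group}; its type is that of its cells. An \emph{$M$-chain} is a series composition of groups with at least $M$ groups of each type. A cell of type $0$ can emit arbitrarily many cells of type $1$ in series, and each of these can turn into a group of any type. This gives the following property, which is obvious in the Bernoulli model.
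\begin{itemize}
\item[(I)] For every $M$ and every initial type there is an $M$-chain, or a parallel composition of $b$ such chains, which is the configuration at time $1$ with positive probability. For at least one initial type it is a single chain.
\end{itemize}

A \emph{functional} $\xi$ is a measurable real function of the whole history, including the initial type. We set $\|\xi\|_k:=\max_i(\E_i|\xi|^k)^{1/k}$. For $v\in\cC_t$ let $\xi^{[v]}$ be the value of $\xi$ on the history of $v$ from time $t$ onwards. Given $\cF_t$, these values are independent, and $\xi^{[v]}$ has the law of $\xi$ under $\PP_j$, where $j$ is the type of $v$. We define the functional
\[
 S_t\xi:=\max_{\pi\in\Pi_t}\sum_{v\in\pi}\xi^{[v]}.
\]
The maps $S_t$ are monotone, positively homogeneous and subadditive, and $S_sS_t=S_{s+t}$. In particular
\begin{equation}\label{eq:sub}
 S_t\xi-S_t\eta\le S_t(\xi-\eta),\qquad |S_t\xi-S_t\eta|\le S_t|\xi-\eta|.
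\end{equation}
The length of a longest path at time $t$ is $H(t):=S_t1$, which is nondecreasing in $t$.

Our analysis rests on two propositions, whose proofs are given in the appendices. The first determines the growth of $S_t$ up to constant factors.

\begin{proposition}\label{prop:growth}
There are $\gamma\in(0,1]$ and an integer $k_0\ge2$ such that $\min_i\E_iH(t)\le e^{\gamma t}$ for all $t$, and such that $T_t:=e^{-\gamma t}S_t$ satisfies
\begin{align}
 \E_iT_t\xi&\ge c\|\xi\|_1 &&\text{for $\xi\ge0$, $t\ge1$ and all types $i$,}\label{eq:lower}\\
 \|T_t\xi\|_k&\le be^{-\gamma t/2}\|\xi\|_k+C_k\|\xi\|_{k_0} &&\text{for $t\ge0$ and integers $k\ge k_0$.}\label{eq:upper}
\end{align}
\end{proposition}

The second says that two quantities whose linear combinations are controlled by this semigroup become proportional.

\begin{proposition}\label{prop:ratio}
Let $A_t$, $B_t$ and $R_{s,t}$, for $s,t\ge0$, be nonnegative functionals such that, for every $k$,
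\begin{equation}\label{eq:hyp1}
 \sup_{s,t}\big(\|A_t\|_k+\|B_t\|_k+e^{\gamma t}\|R_{s,t}\|_k\big)<\infty,\qquad \inf_{t\ge1}\|A_t\|_1>0.
\end{equation}
Assume that, for all $r,s,t\ge0$ and both choices of the sign,
\begin{equation}\label{eq:hyp2}
 \pm(B_{t+s}-rA_{t+s})\le T_s\big(\pm(B_t-rA_t)\big)+(1+r)R_{s,t}.
\end{equation}
Then there are $r^*\ge0$ and $\delta>0$ such that $\|B_t-r^*A_t\|_k\le C_ke^{-\delta t}$ for all $k$ and $t$. Here $\delta$ and the sequence $(C_k)$ depend only on the model and on bounds for the quantities in \eqref{eq:hyp1}.
\end{proposition}

\section{Limit laws for the Bernoulli and the $b$-ary model}\label{sec:limits}

We say that $Y_n$ converges \emph{polynomially fast} to $Y$ if there is one $\delta>0$ such that
\[
 \big(\E|Y_n-Y|^k\big)^{1/k}=\mathcal{O}(n^{-\delta})\quad\text{for every $k\ge1$}.
\]
By Markov's inequality and the Borel--Cantelli lemma this implies $Y_n=Y+\mathcal{O}(n^{-\delta/2})$ almost surely. Below, $\gamma$ is the exponent of Proposition~\ref{prop:growth}. That $\gamma<1$ is shown in Theorems~\ref{thm:exponent} and~\ref{thm:bary}.

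\subsection{Length of a longest path from source to sink}

We begin with $H_n$, since it supplies the limit for the other two parameters.

\begin{theorem}\label{thm:longest}
In the Bernoulli model with $0<p<1$ and in the $b$-ary model with $b\ge2$, the scaled length $H_n/n^{\gamma}$ of a longest source-to-sink path converges polynomially fast to a r.v.\ $Y$. The limit is almost surely positive and has finite moments of all orders.
\end{theorem}

\begin{proof}
Let $\eta\ge0$ be a functional with all norms $\|\eta\|_k$ finite. By \eqref{eq:sub}--\eqref{eq:upper}, Proposition~\ref{prop:ratio} applies to $A_t=T_t1$, $B_t=T_t\eta$ and $R_{s,t}=0$. It gives a number $r(\eta)$ with
\[
 \|T_t\eta-r(\eta)A_t\|_k\le C_ke^{-\delta t}.
\]
Take $\eta=A_u$, so that $T_t\eta=A_{t+u}$. The constants are uniform in $u\ge0$ by \eqref{eq:upper}. Moreover $\E_1A_{t+u}/\E_1A_t\to r(A_u)$, while $\E_1A_t$ stays between two positive constants. Hence $r(A_u)=1$. So $(A_t)$ is Cauchy in every norm $\|\cdot\|_k$, and there is a functional $W\ge0$ with
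\begin{equation}\label{eq:W}
 \|e^{-\gamma t}H(t)-W\|_k\le C_ke^{-\delta t}.
\end{equation}
For general $\eta$ we conclude, using \eqref{eq:lower}, that
\begin{equation}\label{eq:eta}
 \|T_t\eta-r(\eta)W\|_k\to0,\qquad\text{with $r(\eta)>0$ if $\|\eta\|_1>0$.}
\end{equation}

By \eqref{eq:sub} and \eqref{eq:upper} the map $T_t$ is continuous in $\|\cdot\|_{k_0}$, so $T_tW=W$. Thus $W=0$ forces $W^{[v]}=0$ for all $v\in\cC_t$. By \eqref{eq:lower} we have $z:=\max_j\PP_j\{W=0\}<1$. Since $|\cC_t|\ge N(t)/b\to\infty$, we get $\PP_i\{W=0\}\le\E_iz^{|\cC_t|}\to0$. So $W>0$ almost surely.

By \eqref{eq:W} we have $e^{-\gamma t}H(t)\to W$ almost surely along $t\in h\mathbb{N}$, for each $h>0$. As $H(t)$ is nondecreasing, this extends to real $t\to\infty$. Under $\PP_1$ we have $H(t)=H_{N(t)}$, and therefore
\[
 H_n/n^{\gamma}\to Y:=W/\cE^{\gamma}\quad\text{almost surely.}
\]
The limit $Y$ is a function of the sequence of networks, so it is independent of the process $N$. In particular $\E_1W^k=\Gamma(1+k\gamma)\,\E Y^k$, and all moments of $Y$ are finite.

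It remains to transfer the rate. Put $t=\log n$. Then $\PP_1\{N(t)=n\}=\frac1n(1-\frac1n)^{n-1}\ge\frac1{en}$, so every r.v.\ $\Delta$ satisfies
\begin{equation}\label{eq:depoisson}
 \E_1\big(|\Delta|^k\,\big|\,N(t)=n\big)\le en\,\E_1|\Delta|^k.
\end{equation}
On the event $\{N(t)=n\}$ we have
\[
 n^{-\gamma}H_n-Y=\big(e^{-\gamma t}H(t)-W\big)+Y(\cE^{\gamma}-1),
\]
and the left side is independent of this event. Given the event, $\cE$ is the average of $n$ independent standard exponential r.v., and it is independent of $Y$. Since $|\cE^\gamma-1|\le|\cE-1|$, the $L^k$ norm of the left side is $\mathcal{O}(n^{-\delta+1/k}+n^{-1/2})$ by \eqref{eq:W} and \eqref{eq:depoisson}. The norms increase with $k$, so each of them is $\mathcal{O}(n^{-\min(\delta,1)/2})$.
\end{proof}

\subsection{Number of paths from source to sink}

We come to the main result.

\begin{theorem}\label{thm:number}
In the Bernoulli model with $0<p<1$ and in the $b$-ary model with $b\ge2$, there is a constant $\kappa>0$ such that the number $P_n$ of source-to-sink paths satisfies
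\[
 \frac{\log P_n}{n^{\gamma}}\longrightarrow\kappa Y\quad\text{polynomially fast},
\]
with $Y$ as in Theorem~\ref{thm:longest}.
\end{theorem}

\begin{remark}
Thus $P_n^{1/H_n}$ converges almost surely to the constant $e^{\kappa}$. Since $\gamma<1$, comparison with \cite[Theorems~3.5 and~4.3]{KP} shows that, in the Bernoulli and the binary model, $P_n/\E P_n$ almost surely tends to $0$ exponentially fast.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:number}]
Let $P(t)$ be the number of paths at time $t$ and $X(t):=\log P(t)$. Then $X(t)$ is nondecreasing and $0\le X(t)\le N(t)\log2$. Sorting the paths by their route at time $s$ gives
\[
 P(s+t)=\sum_{\pi\in\Pi_s}\prod_{v\in\pi}P(t)^{[v]}.
\]
The sum has at most $P(s)$ terms, so
\begin{equation}\label{eq:sandwich}
 S_sX(t)\le X(s+t)\le S_sX(t)+X(s).
\end{equation}
Taking $s=1$, induction yields $X(j)\le\sum_{l=0}^{j-1}S_lX(1)$ for integers $j\ge1$. With \eqref{eq:upper} and monotonicity in $t$, we get $\|X(t)\|_k\le C_ke^{\gamma t}$.

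Put $A_t=T_t1$, $B_t=e^{-\gamma t}X(t)$ and $R_{s,t}=e^{-\gamma(s+t)}X(s)$. We have just checked \eqref{eq:hyp1}, and \eqref{eq:hyp2} follows from \eqref{eq:sandwich} and \eqref{eq:sub}. Proposition~\ref{prop:ratio} gives $\kappa\ge0$ and $\delta>0$ with
\begin{equation}\label{eq:XH}
 \|X(t)-\kappa H(t)\|_k\le C_ke^{(\gamma-\delta)t}.
\end{equation}
For $t\ge1$ we have $X(t)\ge X(1)$ and $X(t)\ge S_{t-1}X(1)$. As $\E_1X(1)>0$, \eqref{eq:lower} shows that
\begin{equation}\label{eq:Xlower}
 \E_1X(t)\ge ce^{\gamma t}\quad\text{for $t\ge1$},
\end{equation}
so $\kappa>0$. By \eqref{eq:XH} and \eqref{eq:depoisson}, $n^{-\gamma}(\log P_n-\kappa H_n)$ tends to $0$ polynomially fast. Theorem~\ref{thm:longest} completes the proof.
\end{proof}

\subsection{Length of a uniformly chosen path from source to sink}\label{ssec:uniform}

Given the growth process, choose one of the $P_n$ paths uniformly and let $\Lambda_n$ be its length. The choices for different $n$ may be coupled in any way.

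\begin{theorem}\label{thm:uniform}
In the Bernoulli model with $0<p<1$ and in the $b$-ary model with $b\ge2$, there is a constant $\lambda\in(0,1)$ such that $\Lambda_n/n^{\gamma}$ converges polynomially fast to $\lambda Y$.
\end{theorem}

\begin{proof}
We draw a route at time $t$ by descending the genealogy of the cells. At a parallel replacement we use its mark to enter one of the new cells, with probabilities proportional to their numbers of paths at time $t$. At any other replacement we enter all new cells. The size $\Lambda(t)$ of the resulting route is a functional, and it is distributed as the length of a uniformly chosen path.

In the descent for time $s+t$, let $\pi^*\in\Pi_s$ consist of the entered cells that are alive at time $s$. Given the history without its marks, $\pi^*$ has the law $\mu(\pi)=\prod_{v\in\pi}P(t)^{[v]}/P(s+t)$. With $I:=-\log\mu(\pi^*)\ge0$ we have
\begin{equation}\label{eq:Lambda}
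 \Lambda(s+t)=\sum_{v\in\pi^*}\Lambda(t)^{[v]},\qquad X(s+t)=\sum_{v\in\pi^*}X(t)^{[v]}+I.
\end{equation}
Since $|\Pi_s|\le e^{X(s)}$, we have $\PP_i\{I>X(s)+x\}\le e^{-x}$, and so $\|I\|_k\le C_ke^{\gamma s}$. Now put $A_t=e^{-\gamma t}X(t)$, $B_t=e^{-\gamma t}\Lambda(t)$ and $R_{s,t}=e^{-\gamma(s+t)}I$. Then \eqref{eq:hyp1} holds by \eqref{eq:Xlower} and $\Lambda(t)\le H(t)$, and \eqref{eq:hyp2} holds by \eqref{eq:Lambda}. Proposition~\ref{prop:ratio} and \eqref{eq:XH} give $\lambda\in[0,1]$ and $\delta>0$ with
\[
 \|\Lambda(t)-\lambda H(t)\|_k\le C_ke^{(\gamma-\delta)t}.
\]
The convergence follows from \eqref{eq:depoisson} and Theorem~\ref{thm:longest}, as before.

To see that $\lambda>0$, note that a random walk from the source follows a given path of length at most $x$ with probability at least $n^{-x}$. So there are at most $n^x$ such paths. Hence the proportion of paths of length at most $\log P_n/(2\log n)$ is at most $P_n^{-1/2}$, which tends to $0$. By Theorem~\ref{thm:number} we get $\E\Lambda_n\ge cn^{\gamma}/\log n$ for large $n$. But $\lambda=0$ would give $\E\Lambda_n=\mathcal{O}(n^{\gamma-\delta'})$ for some $\delta'>0$.

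To see that $\lambda<1$, use \eqref{eq:Lambda} with $t=\frac14$. The $\mu$-probability that the route contains $v\in\cC_s$ has the form $w_v=P(t)^{[v]}/(P(t)^{[v]}+\theta_v)$, where $\theta_v\ge0$ is determined by $\cF_s$ and the histories of the other cells. Thus
\[
 \frac{1}{1+\theta_v}\le w_v\le\frac{P(t)^{[v]}}{1+\theta_v}.
\]
Put $Q_s:=\E_1\sum_{v\in\cC_s}(1+\theta_v)^{-1}$. Since $H(s+t)\ge\sum_{v\in\pi^*}H(t)^{[v]}$, conditional independence gives
\begin{align*}
 \E_1\big(H(s+t)-\Lambda(s+t)\big)&\ge Q_s\min_i\E_i\big(H(t)-\Lambda(t)\big),\\
 \E_1\Lambda(s+t)&\le Q_s\max_i\E_i\big(P(t)\Lambda(t)\big).
\end{align*}
The minimum is positive, because every cell can grow into a network with paths of different lengths. The maximum is finite, because $P(t)\Lambda(t)\le4^{N(t)}$ and $4(1-e^{-1/4})<1$. Letting $s\to\infty$ yields $1-\lambda\ge c\lambda$.
\end{proof}

\subsection{Characterization of the limit}

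The next lemma is used for both models. Suppose that a nonnegative r.v.\ $\tilde W_j$ is given for each type $j$. Replace a cell of type $i$, and give the new cells independent copies of the r.v.\ belonging to their types. Let $\Phi_i$ be the sum of these copies if the replacement is serial, and their maximum otherwise.

\begin{lemma}\label{lem:unique}
Let $g>0$. Assume that the $\tilde W_j$ have finite moments of all orders and do not all vanish almost surely. Assume further that $\tilde W_i\eqd e^{-g\tau_i}\Phi_i$ for all $i$, where $\tau_i$ is exponential with rate $d_i$ and independent of $\Phi_i$. Then $g=\gamma$, and there is $r>0$ such that each $\tilde W_i$ has the law of $rW$ under $\PP_i$.
\end{lemma}

\begin{proof}
Choose a functional $\eta$ that has the law of $\tilde W_i$ under $\PP_i$, for instance a function of the initial type and the first lifetime. We use a finite recursive tree process as in~\cite{AB}. Give the cells of generation $M$ new independent values, distributed as the $\tilde W_j$ according to their types. Define the value of an earlier cell with lifetime $\tau$ as $e^{-g\tau}$ times the sum, or the maximum, of the values of the cells replacing it. By assumption the initial cell gets a value distributed as $\tilde W_i$.

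On the event that all cells of $\cC_t$ have generation less than $M$, this value equals $e^{-gt}\max_{\pi\in\Pi_t}\sum_{v\in\pi}x_v$. Here $x_v$ is computed like the value of $v$, but from its residual lifetime after time $t$. By lack of memory, the $x_v$ have the same joint law given $\cF_t$ as the $\eta^{[v]}$. The probability of the event tends to $1$ as $M\to\infty$. Hence $T_t\eta\eqd e^{(g-\gamma)t}\tilde W_i$ under $\PP_i$. By \eqref{eq:eta} the left side converges to $r(\eta)W$, which is positive and finite. This proves both claims.
\end{proof}

We apply the lemma together with three standard facts, in which $G_d$ is a Gamma r.v.\ with shape $d$ and all factors are independent.
\begin{itemize}
\item[(G1)] If $\tau$ is exponential with rate $d$, then $e^{-\tau}G_{d+1}\eqd G_d$.
\item[(G2)] A vector of $d$ independent standard exponential r.v.\ is distributed as $G_d\cdot(V_1,\dots,V_d)$, with $(V_1,\dots,V_d)$ uniform on the simplex.
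\item[(G3)] For $\tilde Y>0$ the law of $G_1^{\gamma}\tilde Y$ determines that of $\tilde Y$, since the characteristic function $u\mapsto\Gamma(1+\mathrm{i}\gamma u)$ of $\gamma\log G_1$ has no zeros.
\end{itemize}

\section{Limit and exponent for the Bernoulli model}\label{sec:Bernoulli}

\subsection{The limiting distribution}

Let $x\star y$ denote $\max(x,y)$ with probability $p$ and $x+y$ with probability $q$, the choice being independent of everything else.

\begin{theorem}\label{thm:BernoulliRDE}
In the Bernoulli model the limit $Y$ has a density and satisfies
\begin{equation}\label{eq:RDE}
 Y\eqd\big(U^{\gamma}Y'\big)\star\big((1-U)^{\gamma}Y''\big),
\end{equation}
where $U$ is uniform on $[0,1]$, $Y'$ and $Y''$ are copies of $Y$, and all three are independent. Conversely, let $\tilde Y\ge0$ have finite moments of all orders and positive mean. If $\tilde Y$ satisfies \eqref{eq:RDE} with some $g>0$ in place of $\gamma$, then $g=\gamma$ and $\tilde Y\eqd rY$ for some $r>0$.
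\end{theorem}

\begin{proof}
Decomposing at the time $\tau$ of the first doubling gives
\begin{equation}\label{eq:RDEW}
 W=e^{-\gamma\tau}(W'\star W''),\qquad \cE=e^{-\tau}(\cE'+\cE''),
\end{equation}
where $W'=(\cE')^{\gamma}Y'$, $W''=(\cE'')^{\gamma}Y''$, and $\tau,\cE',\cE'',Y',Y''$ are independent. This is \eqref{eq:RDE} with $U=\cE'/(\cE'+\cE'')$. The proof of Theorem~\ref{thm:exponent} below derives $\gamma<1$ from \eqref{eq:RDEW}. So, given $Y',Y''>0$ and the operation $\star$, the right side of \eqref{eq:RDE} is a piecewise smooth function of $U$ with at most one critical point. Hence $Y$ has a density.

For the converse, (G1) and (G2) show that $\tilde W_1:=G_1^{g}\tilde Y$ satisfies the assumptions of Lemma~\ref{lem:unique}. The lemma and (G3) give the claim.
\end{proof}

\begin{remark}\label{rem:perm}
The recursive separable permutation $\sigma^{(n),p}$ of \cite{FRL} grows by inflating a uniformly chosen point into two, in increasing order with probability $p$. Identify points with edges and increasing inflations with serial doublings. A set of points is then increasing exactly when the corresponding edges lie on one path. So the length of a longest increasing subsequence of $\sigma^{(n),p}$ is $H_n$ in the Bernoulli model with parameter $1-p$, and Theorems~\ref{thm:longest}, \ref{thm:BernoulliRDE} and~\ref{thm:exponent} apply to it.
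\end{remark}

\subsection{The exponent}

The length $L_n$ of the random walk has order $n^{1-p}$ by \cite[Theorem~3.4]{KP}. The next theorem shows that almost all paths are longer than this by a power of $n$.

\begin{theorem}\label{thm:exponent}
The exponent $\gamma=\gamma(p)$ of the Bernoulli model satisfies
\[
 1-p<1-\frac{p}{2^{\gamma}}\le\gamma\le1-\frac p2.
\]
In particular $0.69<\gamma(\frac12)\le0.75$. Moreover,
\[
 \gamma(p)=1-\frac p2+\mathcal{O}(p^2)\quad\text{as $p\to0$},\qquad
 \gamma(p)\sim\frac{\log2}{\log\frac{1}{1-p}}\quad\text{as $p\to1$}.
\]
\end{theorem}

\begin{proof}
Taking expectations in \eqref{eq:RDEW} gives
\begin{equation}\label{eq:gammaid}
 (1-\gamma)\,\E W=p\,\E\min(W',W'').
\end{equation}
Bound the minimum by the term belonging to the smaller of $\cE'$ and $\cE''$. (This amounts to always following the larger branch, a rule used in \cite{BDG} for the Brownian model.) We obtain $\E\min(W',W'')\le2^{-\gamma}\E W$, which is the lower bound.

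For the upper bound we use a Cartesian tree. Give each gap between consecutive positive integers an independent uniform label, and independently declare it parallel with probability $p$ and serial otherwise. Build a network whose edges are the integers in $[j,j']$ by splitting recursively at the gap with the smallest label. The first split is uniform and the two parts are conditionally independent, so this network follows the Bernoulli model (compare the proof of \cite[Theorem~3.4]{KP}). Let $H[j,j']$ be the length of its longest path, with $H[1,0]=0$. A set of edges lies on one path if and only if, for any two of them, the gap with the smallest label between them is serial. This condition does not depend on the interval, so $H[1,n]\le H[1,j-1]+H[j,n]$ for $1\le j\le n$.

Let $N$ be an independent geometric r.v.\ with mean $e^t$, so that $H[1,N]\eqd H(t)$. For $x\ge0$ let $\sigma$ be the least $j$ with $H[1,j]>x$. Given $\sigma$ and the event $\{\sigma\le N\}$, the r.v.\ $H[\sigma,N]$ is again distributed as $H(t)$. Therefore
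\[
 \PP\{H(t)>2x\}\le\PP\{\sigma\le N,\ H[\sigma,N]>x\}=\PP\{H(t)>x\}^2.
\]
Integrating over $x$ and letting $t\to\infty$ with \eqref{eq:W} gives $\E\min(W',W'')\ge\frac12\E W$. By \eqref{eq:gammaid} this is the upper bound.

The two bounds read $\frac p2\le1-\gamma\le\frac p2\,2^{1-\gamma}$. This yields the expansion for $p\to0$ and, since $2^{0.31}<1.24$, the numerical bounds.

Finally let $q\to0$ and fix $K>1$. The probability of no serial doubling up to time $t$ is $\E p^{N(t)-1}=1/(qe^t+p)$. For $t=\log(K/q)$, Proposition~\ref{prop:growth} thus gives $e^{\gamma t}\ge\E H(t)\ge2-1/K$. On the other hand, \eqref{eq:RDEW} gives $(1+k\gamma)\E W^k\le(2p+2^kq)\E W^k$ for real $k\ge1$, so $k\gamma\le1+2^kq$. Choosing $k=\log_2\frac1{Kq}$, we obtain for small $q$
\[
 \frac{\log(2-1/K)}{\log(K/q)}\le\gamma\le\frac{(1+1/K)\log2}{\log(1/(Kq))}.
\]
As $K$ is arbitrary, the last claim follows.
\end{proof}

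\section{Limit and exponent for the binary and the $b$-ary model}\label{sec:bary}

Here $\E L_n$ has order $n^{\phi_b}$, where $\phi_b$ is the positive root of $x(x+1)\cdots(x+b-1)=(b-1)!$; see \cite[Theorem~6.1]{KP}. The proof of Theorem~\ref{thm:longest} applies equally under $\PP_0$. We write $Z=W/\cE^\gamma$ for the limit of $H_n/n^{\gamma}$ in that case; it is positive and independent of $\cE$.

\begin{theorem}\label{thm:bary}
In the $b$-ary model the limit $Y$ has a density, and
\begin{equation}\label{eq:RDEb}
 Y\eqd\max_{1\le l\le b}V_l^{\gamma}Z_l,\qquad Z\eqd U^{\gamma}Z_1+(1-U)^{\gamma}Y'.
\end{equation}
Here $(V_1,\dots,V_b)$ is uniform on the simplex, $U$ is uniform on $[0,1]$, the $Z_l$ are copies of $Z$, $Y'$ is a copy of $Y$, and all these are independent. Conversely, let $\tilde Y,\tilde Z\ge0$ have finite moments of all orders and positive means. If they satisfy \eqref{eq:RDEb} with some $g>0$ in place of $\gamma$, then $g=\gamma$, and $\tilde Y\eqd rY$ and $\tilde Z\eqd rZ$ for some $r>0$.

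The exponent satisfies $\phi_b<\gamma<1$. In the binary model, where $\phi_2=0.618\ldots$, we have $\gamma(\gamma+1)\ge2-2^{-\gamma}$, and hence $\gamma>0.793$.
\end{theorem}

\begin{proof}
Under $\PP_1$, let $\tau$ be the time at which the source reaches out-degree $b$. From then on $b$ parallel cells of type $0$ evolve independently. So $W=e^{-\gamma\tau}\max_l\cE_l^{\gamma}Z_l$ and $\cE=e^{-\tau}\sum_l\cE_l$, with independent standard exponential r.v.\ $\cE_l$. With (G2) this gives the first equation. The second follows in the same way from the first replacement under $\PP_0$. Each $V_l^{\gamma}Z_l$ has a density, hence so has their maximum.

For the converse put $\tilde W_0:=G_1^g\tilde Z$ and $\tilde W_i:=G_i^g\tilde Y$ for $1\le i\le b-1$. By (G1) and (G2) these satisfy the assumptions of Lemma~\ref{lem:unique}. The lemma and (G3) give the claim.

The second equation in \eqref{eq:RDEb} yields $\E Y=\gamma\,\E Z$. In the first, the maximum is at least the term with the largest $V_l$, and it is strictly less than the sum of all terms. Hence
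\[
 \E V_1^{\gamma}<\E\max_lV_l^{\gamma}\le\gamma<b\,\E V_1^{\gamma},\qquad\text{where}\quad \E V_1^{\gamma}=\frac{(b-1)!}{(\gamma+1)\cdots(\gamma+b-1)}.
\]
Thus $(b-1)!<\gamma(\gamma+1)\cdots(\gamma+b-1)<b!$, which means $\phi_b<\gamma<1$. For $b=2$ we have $\E\max_lV_l^{\gamma}=(2-2^{-\gamma})/(1+\gamma)$. The function $x(x+1)-2+2^{-x}$ increases on $[0,1]$ and is negative at $0.793$.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:growth} concerning the growth of weighted routes}

We first define the exponent, and then prove two lemmas from which the proposition follows. Put $m(t):=\min_i\E_iH(t)$. This function is nondecreasing, and $1\le m(t)\le e^t$. Summing the weights along an $\cF_t$-measurable longest route gives
\begin{equation}\label{eq:jensen}
 \E_iS_t\xi\ge m(t)\min_j\E_j\xi\quad\text{for $\xi\ge0$}.
\end{equation}
In particular $m(s+t)\ge m(s)m(t)$. By (I) we have $a:=\log m(1)>0$. By Fekete's lemma the limit $\gamma:=\lim_{t\to\infty}t^{-1}\log m(t)$ exists, $a\le\gamma\le1$, and $m(t)\le e^{\gamma t}$. Furthermore
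\begin{equation}\label{eq:mdecay}
 m(t-s)\le m(t)/m(s)\le Ce^{-as}m(t)\quad\text{for $0\le s\le t$}.
\end{equation}
We fix an integer $k_0\ge2/a$.

By (I) and $\E_i|\cC_1|\le be$, every $\xi\ge0$ satisfies
\begin{equation}\label{eq:onestep}
 c\|\xi\|_1\le\E_iS_1\xi\le be\|\xi\|_1\quad\text{for all $i$}.
\end{equation}
For $t\ge1$ this gives $\|H(t+1)\|_1\le(be)^2\|H(t-1)\|_1$ and $c\|H(t-1)\|_1\le m(t)$. Hence
\begin{equation}\label{eq:mcompare}
 \|H(t+1)\|_1\le Cm(t),
\end{equation}
and this holds trivially for $0\le t\le1$ as well.

\begin{lemma}\label{lem:first}
For $\xi\ge0$ and $t\ge0$ we have $\|S_t\xi\|_1\le Cm(t)\|\xi\|_{k_0}$.
\end{lemma}

\begin{proof}
The idea is that weights with exponential tails are dominated, up to a constant factor, by one more unit of growth. We first show that
\begin{equation}\label{eq:tail}
 \PP_i\{H(1)\ge x\}\ge e^{-C_0x}\quad\text{for all $x\ge0$ and all $i$},
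\end{equation}
with a constant $C_0$. From any cell, at most $b$ prescribed replacements produce a route with two cells. So $\PP_i\{H(u)\ge2\}\ge cu^b$ for $0<u\le1$. Run the process through consecutive time intervals of lengths $2^{-J},\dots,2^{-1}$. In the interval of length $2^{-j}$, require that each of $2^{J-j}$ chosen cells on a common route produces a route with at least two cells. This gives
\[
 \PP_i\{H(1)\ge2^J\}\ge\prod_{j=1}^J\big(c2^{-bj}\big)^{2^{J-j}}\ge\exp(-C2^J),
\]
which, together with $H(1)\ge1$, proves \eqref{eq:tail}.

Next let $\chi$ be a functional with values in $\{0,1\}$ and $\theta:=\|\chi\|_1>0$. We claim that
\begin{equation}\label{eq:sparse}
 \|S_t\chi\|_1\le C\theta^am(t).
\end{equation}
Put $s:=\log(1/\theta)$. If $t<s$, then $\|S_t\chi\|_1\le b\theta e^t\le b(\theta e^t)^a$, and $e^{at}\le Cm(t)$ by \eqref{eq:mdecay}. So let $t\ge s$, and put $\eta:=S_s\chi\le\sum_{v\in\cC_s}\chi^{[v]}$. Then
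\[
 \E_i(3/2)^{\eta}\le\E_i(1+\theta/2)^{N(s)}=\Big(\frac{2+\theta}{1+\theta}\Big)^{d_i}\le2^b.
\]
Choose $C'$ with $C'\log\frac32\ge C_0+b\log2$. Then $\PP_i\{\eta\ge C'x\}\le\PP_i\{H(1)\ge x\}$ for all $x$. For $x\le1$ this is trivial, and for $x>1$ it follows from Markov's inequality and \eqref{eq:tail}. Given $\cF_{t-s}$ the weights of the cells are independent, and the weight of a heaviest route increases with each of them. Therefore
\[
 \E_iS_t\chi=\E_iS_{t-s}\eta\le C'\,\E_iS_{t-s}H(1)=C'\,\E_iH(t-s+1).
\]
Now \eqref{eq:sparse} follows from \eqref{eq:mcompare} and \eqref{eq:mdecay}.

Finally, $S_t\xi\le\int_0^\infty S_t\one_{\{\xi>x\}}\,dx$. By \eqref{eq:sparse}, Markov's inequality and $k_0a\ge2$,
\[
 \|S_t\xi\|_1\le Cm(t)\int_0^\infty\min\big(1,\|\xi\|_{k_0}^2/x^2\big)\,dx=2Cm(t)\|\xi\|_{k_0}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:moments}
For $\xi\ge0$, $t\ge0$ and integers $k\ge k_0$ we have
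\[
 \|S_t\xi\|_k\le be^{t/k}\|\xi\|_k+C_km(t)\|\xi\|_{k_0}.
\]
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $\xi$ is bounded, and also that $\|\xi\|_k>0$. Then $f(u):=\|S_u\xi\|_k$ is locally bounded. For at most $b$ nonnegative numbers $x_l$ we have
\[
 \big(\max_lx_l\big)^k\le\Big(\sum_lx_l\Big)^k\le\sum_lx_l^k+C_k\sum_{l\ne l'}x_l^{k-1}x_{l'}.
\]
Apply this at every replacement up to time $u$, where $x_l$ is the weight at time $u$ of a heaviest route through the network grown from the $l$-th new cell. It follows that $(S_u\xi)^k$ is at most $\sum_{v\in\cC_u}(\xi^{[v]})^k$ plus the mixed terms of all these replacements. Replacements at time $s$ occur with intensity $\E_iN(s)\le be^s$, and the new cells evolve independently. By Lemma~\ref{lem:first},
\[
 f(u)^k\le be^u\|\xi\|_k^k+C_k\|\xi\|_{k_0}\int_0^ue^sf(u-s)^{k-1}m(u-s)\,ds.
\]
Let $F:=\sup_{u\le t}e^{-u/k}f(u)$. Multiplying by $e^{-u}$ and taking the supremum over $u\le t$, we get
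\[
 F^k\le b\|\xi\|_k^k+C_k\|\xi\|_{k_0}F^{k-1}\int_0^te^{-w/k}m(w)\,dw.
\]
By \eqref{eq:mdecay} and $1/k\le a/2$, the integral is at most $Ce^{-t/k}m(t)$. Since $F\ge f(0)=\|\xi\|_k$, division by $F^{k-1}$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:growth}]
We have already seen that $m(t)\le e^{\gamma t}$. As $|S_t\xi|\le S_t|\xi|$ and $1/k\le\gamma/2$, Lemma~\ref{lem:moments} gives \eqref{eq:upper}. For $\xi=1$ it gives $\|H(t)\|_{k_0}\le Cm(t)$. Hence, by Lemma~\ref{lem:first},
\[
 m(s+t)\le\|S_sH(t)\|_1\le Cm(s)m(t).
\]
So $Cm$ is submultiplicative, and Fekete's lemma shows that $Cm(t)\ge e^{\gamma t}$. For $t\ge1$ and $\xi\ge0$, \eqref{eq:jensen} and \eqref{eq:onestep} give $\E_iS_{t-1}S_1\xi\ge c\,m(t-1)\|\xi\|_1$. This proves \eqref{eq:lower}.
\end{proof}

\section{Proof of Proposition~\ref{prop:ratio} concerning asymptotic proportionality}

Put $k_1:=2k_0$. All functionals in this appendix have finite norm $\|\cdot\|_{k_1}$. For $\xi\ge0$ we define
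\[
 \ell(\xi):=\limsup_{t\to\infty}\E_1T_t\xi.
\]
The map $\ell$ is monotone, positively homogeneous and subadditive. By the semigroup property and Proposition~\ref{prop:growth},
\begin{equation}\label{eq:ell}
 \ell(T_s\xi)=\ell(\xi),\qquad c\|\xi\|_1\le\ell(\xi)\le C\|\xi\|_{k_0}.
\end{equation}
Call $\xi\ge0$ \emph{$\eps$-visible} if $\PP_j\{\xi\ge\eps\}\ge\eps$ for some type $j$. The upper bound in \eqref{eq:ell} and the Paley--Zygmund inequality for $\xi^{k_0}$ give the following.
\begin{itemize}
\item[(V)] If $\|\xi\|_{k_1}\le L$ and $\ell(\xi)\ge\eps$, then $\xi$ is $\eps_1$-visible, where $\eps_1>0$ depends only on $\eps$ and $L$.
\end{itemize}
We first show that $\ell$ is strictly monotone in a uniform way. We then deduce that $\ell$ detects the cancellation between positive and negative weights in series.

\begin{lemma}\label{lem:strict}
For all $\eps,L>0$ there is $\eps'>0$ with the following property. If $\xi,\zeta\ge0$, $\|\xi\|_{k_1}\le L$ and $\zeta$ is $\eps$-visible, then $\ell(\xi+\zeta)\ge\ell(\xi)+\eps'$.
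\end{lemma}

\begin{proof}
The numbers $\eps_1,\eps_2,\eps_3,K,M$ below depend only on $\eps$, $L$ and the model. By \eqref{eq:ell} we have $\ell(\xi+\zeta)\ge\ell(\zeta)\ge c\eps^2$. We may therefore assume $\ell(\xi)\ge c\eps^2/2$, so that $\xi$ is $\eps_1$-visible by (V). Put
\[
 \hat\xi:=T_1\xi,\qquad\hat\zeta:=T_1(\xi+\zeta)-T_1\xi\ge0.
\]
By \eqref{eq:lower} there is $\eps_2>0$ with $\E_1T_t\hat\xi\ge2\eps_2$ for all $t\ge0$. We also have $\|\hat\xi\one_{\{\hat\xi>K\}}\|_{k_0}\le\|\hat\xi\|_{k_1}^2/K\le CL^2/K$. By \eqref{eq:upper} we can thus fix $K$ such that
\begin{equation}\label{eq:K}
 \E_1T_t\hat\xi-\E_1T_t\big(\hat\xi\one_{\{\hat\xi>K\}}\big)\ge\eps_2\quad\text{for all $t\ge0$}.
\end{equation}

Choose $M$ with $e^{-\gamma}M\eps_1>K$, and consider the configuration of $(M+1)$-chains provided by (I). In each chain select $M$ groups of a type at which $\xi$ is $\eps_1$-visible, and one further group of a type at which $\zeta$ is $\eps$-visible. Require $\xi^{[v]}\ge\eps_1$ for all cells of the former groups, and $\zeta^{[v]}\ge\eps$ for all cells of the latter. This event has probability bounded away from $0$. On it, every route has $\xi$-weight at least $M\eps_1$ and $\zeta$-weight at least $\eps$, so $\hat\xi>K$ and $\hat\zeta\ge e^{-\gamma}\eps$. Hence
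\begin{equation}\label{eq:gain}
 \E_i\big(\hat\zeta\one_{\{\hat\xi>K\}}\big)\ge\eps_3>0\quad\text{for all types $i$}.
\end{equation}

Now give the cells $v\in\cC_t$ the weights $\hat\xi^{[v]}$, and let $\pi$ be a heaviest route. Call $v$ \emph{open} if it lies on some heaviest route after its own weight has been changed to $K$. Let $O_t$ be the number of open cells. A cell of $\pi$ with weight at most $K$ is open, and an open cell with weight larger than $K$ belongs to $\pi$. Therefore
\begin{align*}
 S_t\hat\xi&\le KO_t+S_t\big(\hat\xi\one_{\{\hat\xi>K\}}\big),\\
 S_t(\hat\xi+\hat\zeta)&\ge S_t\hat\xi+\sum_{v\text{ open}}\big(\hat\zeta\one_{\{\hat\xi>K\}}\big)^{[v]}.
\end{align*}
The first inequality and \eqref{eq:K} give $\E_1O_t\ge\eps_2e^{\gamma t}/K$. Given $\cF_t$, the event that $v$ is open is independent of the later history of $v$. So the second inequality and \eqref{eq:gain} give
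\[
 \E_1T_{t+1}(\xi+\zeta)\ge\E_1T_{t+1}\xi+\eps_2\eps_3/K.
\]
Letting $t\to\infty$ proves the lemma.
\end{proof}

We write $D_+:=\max(D,0)$ and $D_-:=(-D)_+$. Since $(T_sD)_+\le T_s(D_+)$, every functional $D$ satisfies
\begin{equation}\label{eq:nonexp}
 \ell\big((T_sD)_+\big)\le\ell(D_+)\quad\text{for $s\ge0$}.
\end{equation}

\begin{lemma}\label{lem:cancel}
For every $\eps>0$ there is $\eps'>0$ with the following property. If $\ell(D_+)$ and $\ell(D_-)$ are both at least $\eps\|D\|_{k_1}$, then
\[
 \ell\big((T_sD)_+\big)\le\ell(D_+)-\eps'\|D\|_{k_1}\quad\text{for all $s\ge1$}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:nonexp} and homogeneity we may take $s=1$ and $\|D\|_{k_1}=1$. By (V), both $D_+$ and $D_-$ are $\eps_1$-visible. By (I) there is an initial type for which the configuration at time $1$ is a fixed $2$-chain with positive probability. On this event let $x_l$ be the maximum of $D^{[v]}$ over the cells of the $l$-th group. Then $S_1D=\sum_lx_l$ and $S_1(D_+)=\sum_l(x_l)_+$, so
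\[
 S_1(D_+)-(S_1D)_+=\min\Big(\sum_l(x_l)_+,\ \sum_l(x_l)_-\Big).
\]
With probability bounded below in terms of $\eps$, all cells of one group have $D^{[v]}\ge\eps_1$ and all cells of another group have $D^{[v]}\le-\eps_1$. The minimum is then at least $\eps_1$. Thus $\zeta:=T_1(D_+)-(T_1D)_+\ge0$ is $\eps_2$-visible, with $\eps_2>0$ depending only on $\eps$. Apply Lemma~\ref{lem:strict} to $\zeta$ and $\xi:=(T_1D)_+$. Here $\|\xi\|_{k_1}\le C$ by \eqref{eq:upper}, and $\ell(\xi+\zeta)=\ell(D_+)$ by \eqref{eq:ell}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ratio}]
Constants may now also depend on the bounds in \eqref{eq:hyp1}. Put $[D]:=\max(\ell(D_+),\ell(D_-))$. This is a norm, and $c\|D\|_1\le[D]\le C\|D\|_{k_0}$ by \eqref{eq:ell}.

\emph{Choice of the ratio.} Let $t\ge1$. The function $r\mapsto\ell((B_t-rA_t)_+)$ on $[0,\infty)$ is continuous, nonincreasing and at most $\ell(B_t)$. The function $r\mapsto\ell((B_t-rA_t)_-)$ is continuous and nondecreasing, vanishes at $0$, and is at least $r\ell(A_t)-\ell(B_t)$. So the two agree at some $r_t\in[0,C]$, and $r_t$ minimizes $[B_t-rA_t]$ over $r\ge0$. We set
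\[
 D_t:=B_t-r_tA_t,\qquad x_t:=[D_t]=\ell\big((D_t)_\pm\big),\qquad y_t:=\|D_t\|_{k_1}.
\]
Both $x_t$ and $y_t$ are bounded, and $x_t\le Cy_t$.

\emph{Recursive bounds.} For $s\ge0$ let $D^*:=B_{t+s}-r_tA_{t+s}$. By \eqref{eq:hyp2},
\begin{equation}\label{eq:Dstar}
 (\pm D^*)_+\le\big(T_s(\pm D_t)\big)_++CR_{s,t},\qquad |D^*|\le T_s|D_t|+CR_{s,t}.
\end{equation}
With \eqref{eq:nonexp} and the minimality of $r_{t+s}$, this gives
\begin{equation}\label{eq:x}
 x_{t+s}\le[D^*]\le x_t+Ce^{-\gamma t}.
\end{equation}
Since $|r_{t+s}-r_t|\,\ell(A_{t+s})=[D^*-D_{t+s}]\le2[D^*]$, we also get
\begin{equation}\label{eq:r}
 |r_{t+s}-r_t|\le C(x_t+e^{-\gamma t})\quad\text{for all $s\ge0$}.
\end{equation}
By \eqref{eq:Dstar}, \eqref{eq:r} and \eqref{eq:upper},
\[
 y_{t+s}\le be^{-\gamma s/2}y_t+C\|D_t\|_{k_0}+C(x_t+e^{-\gamma t}).
\]
As $1<k_0<k_1$, the inequalities of H\"older and Young bound the middle term by $\frac14y_t+C\|D_t\|_1$. Fix $s\ge1$ with $be^{-\gamma s/2}\le\frac14$. Then there is a constant $M>0$ with
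\begin{equation}\label{eq:y}
 y_{t+s}\le\tfrac12y_t+Mx_t+Ce^{-\gamma t}.
\end{equation}
If $y_t\le8Mx_t$, then Lemma~\ref{lem:cancel} applies to $D_t$ and to $-D_t$ with $\eps=1/(8M)$. By \eqref{eq:Dstar} and $x_t\le Cy_t$, there is thus a constant $\theta\in(0,1)$ such that
\begin{equation}\label{eq:xcontr}
 x_{t+s}\le(1-\theta)x_t+Ce^{-\gamma t}\quad\text{whenever $y_t\le8Mx_t$}.
\end{equation}

\emph{Contraction.} Put $\beta:=\theta/(2M)$ and $z_t:=x_t+\beta y_t$. If $y_t\le8Mx_t$, then \eqref{eq:y} and \eqref{eq:xcontr} give
\[
 z_{t+s}\le\big(1-\tfrac\theta2\big)x_t+\tfrac12\beta y_t+Ce^{-\gamma t}.
\]
Otherwise $\theta x_t<\frac14\beta y_t$, and \eqref{eq:x} and \eqref{eq:y} give
\[
 z_{t+s}\le\big(1+\tfrac\theta2\big)x_t+\tfrac12\beta y_t+Ce^{-\gamma t}\le\big(1-\tfrac\theta2\big)x_t+\tfrac34\beta y_t+Ce^{-\gamma t}.
\]
In both cases $z_{t+s}\le\varrho z_t+Ce^{-\gamma t}$, where $\varrho:=\max(1-\frac\theta2,\frac34)<1$. Choose $\delta\in(0,\gamma/4]$ with $e^{-2\delta s}>\varrho$. Iteration yields $z_t\le Ce^{-2\delta t}$ for all $t\ge1$. By \eqref{eq:r}, $r_t$ converges to some $r^*\in[0,C]$, and
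\[
 \|B_t-r^*A_t\|_{k_1}\le Ce^{-2\delta t}.
\]

\emph{Higher norms.} Let $k\ge k_0$ be an integer. Using \eqref{eq:hyp2} with $r=r^*$ and $s=t$, and then \eqref{eq:upper}, we obtain
\[
 \|B_{2t}-r^*A_{2t}\|_k\le C_ke^{-\gamma t/2}+C_k\|B_t-r^*A_t\|_{k_0}+C_ke^{-\gamma t}\le C_ke^{-2\delta t}.
\]
This is the claim for times at least $2$. For smaller times it follows from \eqref{eq:hyp1}, and for other $k$ from the monotonicity of the norms.
\end{proof}

\end{document}
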